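\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Patterson measure and the normalizer]
{A short proof of the quasi-invariance of \\
the Patterson measure under the normalizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzaki, Yabuki, and Jaerisch proved that the Patterson measure of a
non-elementary discrete group of divergence type on a proper geodesic Gromov
hyperbolic space is quasi-invariant under the normalizer of the group. We give a
short proof of this theorem, with an explicit uniform constant. One covering
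argument, applied to the orbit before the limit in Patterson's construction is
taken, shows that the limit measure is dominated by a multiple of every
quasi-invariant quasiconformal measure of the critical dimension. Ergodicity
follows at once, with no use of the conical limit set.
\end{abstract}

\maketitle

\section{Introduction}

Patterson \cite{Pa} and Sullivan \cite{S} associated with a Kleinian group a
conformal measure on the sphere at infinity whose dimension is the critical exponent
of the group. When the Poincar\'e series diverges at this exponent, the group is said
to be of divergence type, and the measure is unique up to a scalar. An isometry that
normalizes the group can then change the measure only by a scalar. Matsuzaki and
Yabuki \cite{MY} showed that this scalar is $1$.

\begin{theorem}[\cite{MY}]\label{kleinian}
The normalizer of a non-elementary Kleinian group of divergence type leaves its
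Patterson measure invariant.
\end{theorem}

Coornaert \cite{Co} carried Patterson's construction over to Gromov hyperbolic
spaces. There, conformality and invariance are required only up to bounded factors,
and quasi-invariance under a group means that one bound serves for all its elements.
The subject of this paper is the following extension of Theorem \ref{kleinian}, which
is the main theorem of Matsuzaki, Yabuki, and Jaerisch
\cite[Theorems 1.2 and 6.6]{MYJ}.

\begin{theorem}[\cite{MYJ}]\label{i-main}
If $\Gamma$ is a non-elementary discrete isometry group of a proper geodesic
$\delta$-hyperbolic space and is of divergence type, then every Patterson measure for
$\Gamma$ is quasi-invariant under the normalizer $N(\Gamma)$.
\end{theorem}

We prove it in Section \ref{5} in its quantitative form. The normalizer is taken in
the full isometry group and need not be discrete, and the constant of
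quasi-invariance depends on $\Gamma$ only through the critical exponent.

The difficulty of the theorem lies in the ergodicity of $\Gamma$ on the boundary. The
proofs of ergodicity known to us have two stages. The first, which is a part of the
Hopf--Tsuji--Sullivan dichotomy, shows that divergence forces the measure to be
carried by the conical limit set. The second derives ergodicity on that set. In
\cite{MYJ}, these are done by Tukia's stratification of the orbit \cite{T} and by
Federer's density point theorem, respectively. The shortest route that we know uses a
Borel--Cantelli lemma with a second moment estimate for the first stage (see Roblin
\cite{R} and, for versions using shadows, \cite{CZZ, KOW}), and a Vitali argument
with the two-sided shadow lemma for the second (see \cite[Corollary 2.4]{CDST}). The
general theories of Coulon \cite{Cou}, Yang \cite{Y}, and Blayac, Canary, Zhu, and
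Zimmer \cite{BCZZ} also pass through the conical limit set. Coulon obtains in this
way an analog of Theorem \ref{i-main} for commensurated subgroups of a group acting
properly with a contracting element.

We replace both stages by one inequality, proved in Section \ref{3}: if $m_o$ is the
measure constructed from the Poincar\'e series and $\mu_o$ is any Patterson measure,
then
$$
m_o \leq L\mu_o
$$
for some constant $L$. Among the orbit points whose shadows lie in an open set $V$,
we select a subset with disjoint shadows. The part of the Poincar\'e series lying
behind a selected point is at most a constant times the $\mu_o$-measure of its shadow
times the whole series. The whole series is precisely the normalizing factor in
Patterson's construction, so it cancels and leaves $m_o(V) \leq L\mu_o(V)$. Thus two
Patterson measures are never mutually singular, and this gives ergodicity. The
argument needs no conical limit points, Borel--Cantelli lemma, density theorem, or
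geodesic flow, and it uses only the lower bound in the shadow lemma.

We have not found this direct comparison in the literature, but its ingredients are
familiar. The selection is that of Vitali's covering lemma. Grouping the orbit behind
a first layer of points occurs in Tukia's argument, and estimates of the atomic
measures behind an orbit point are used for strongly positively recurrent actions in
\cite{CDST}. The passage from ergodicity to Theorem \ref{i-main} follows the plan of
\cite{MY, MYJ} in a shortened form. In Section \ref{4}, quasi-uniqueness is read off
from a Hahn decomposition. In Section \ref{5}, the remaining scalar is controlled by
the symmetry of the Poincar\'e series, an idea due to those papers.

Section \ref{2} contains the definitions and three classical lemmas, which we prove.
Apart from basic measure theory, we quote only the standard properties of the Gromov
boundary and of the limit set that are stated there.

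\section{Preliminaries}\label{2}

For positive numbers, functions, or measures, $P \asymp_K Q$ stands for
$K^{-1}Q \leq P \leq KQ$. The total mass of a measure $\mu$ is $\Vert \mu \Vert$, and
its pull-back by a homeomorphism $g$ is given by $g^*\mu(E)=\mu(gE)$.

\subsection{The Gromov product and the boundary}
Let $(X,d)$ be a proper geodesic $\delta$-hyperbolic space with base point $o$, and
write $|x|=d(o,x)$. The Gromov compactification $\overline X=X \cup \partial X$ is
compact and metrizable, $X$ is open and dense in it, and isometries of $X$ extend to
homeomorphisms of $\overline X$. The {\it Gromov product} of $x,y \in X$ is
$$
(x \mid y)=\tfrac12\,(|x|+|y|-d(x,y)) \leq \min\{|x|,|y|\}.
$$
For $u,v \in \overline X$, let $(u \mid v)$ be the lower limit of $(x \mid y)$ as
$x \to u$ and $y \to v$ with $x,y \in X$. This extension is lower semicontinuous. It
has the following standard properties (see \cite[Chapitres 1 and 2]{CDP}), where
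$\kappa \geq 0$ depends only on $\delta$.
\begin{enumerate}
\item[(H1)]
$(u \mid w) \geq \min\{(u \mid v),(v \mid w)\}-\kappa$ for all
$u,v,w \in \overline X$.
\item[(H2)]
A sequence $u_n \in \overline X$ converges to $\xi \in \partial X$ if and only if
$(u_n \mid \xi) \to \infty$. In particular, $(\eta \mid \xi)=\infty$ if and only if
$\eta=\xi$.
\end{enumerate}

\subsection{The Poisson kernel}
Fix any $a>1$ and put $A=a^{2\kappa}$. For each $\xi \in \partial X$, choose a
geodesic ray $\sigma_\xi$ from $o$ to $\xi$. For $z,y \in X$ and
$\xi \in \partial X$, set
$$
k(z,y)=a^{|y|-d(z,y)}=a^{2(z \mid y)-|z|}, \qquad
k(z,\xi)=\lim_{t \to \infty}k(z,\sigma_\xi(t)).
$$
The limit is monotone. It equals $a^{-h_\xi(z)}$ for the Busemann function $h_\xi$ of
$\sigma_\xi$, and is called the {\it Poisson kernel}. Note that
$k(z,\cdot) \leq a^{|z|}$.

\begin{lemma}\label{kernel}
Let $z \in X$ and $\xi \in \partial X$.
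\begin{enumerate}
\item
There is an open neighborhood $U \subset \overline X$ of $\xi$ such that
$k(z,u) \asymp_A k(z,v)$ for all $u,v \in U$.
\item
$k(gz,g\xi)/k(go,g\xi) \asymp_A k(z,\xi)$ for every $g \in \Isom(X,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $(\xi \mid \xi)=\infty$, we can choose $U$ so that $(y \mid y') \geq |z|$
for all $y,y' \in U \cap X$. Then (H1) gives $(z \mid y) \geq (z \mid y')-\kappa$.
This is the assertion on $U \cap X$, and it extends to $U$ by taking limits along the
rays.

(2) We have $k(gz,gy)/k(go,gy)=k(z,y)$ for $y \in X$. Put
$y=g^{-1}\sigma_{g\xi}(t)$, which tends to $\xi$ as $t \to \infty$, and apply (1).
\end{proof}

\subsection{The Poincar\'e series and Patterson measures}
Throughout the paper, $\Gamma \subset \Isom(X,d)$ is a non-elementary discrete group
of divergence type. Here {\it discrete} means that $\Gamma$ acts properly
discontinuously, and {\it non-elementary} means that the limit set
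$\overline{\Gamma o} \cap \partial X$ has at least three points. Every non-empty
closed $\Gamma$-invariant subset of $\partial X$ then contains the limit set
\cite[Th\'eor\`eme 5.1]{Co}. We only need the consequence that $\Gamma$ fixes no
point of $\partial X$. The {\it Poincar\'e series} and the {\it critical exponent}
are
$$
P^s(z)=\sum_{\gamma \in \Gamma}a^{-sd(z,\gamma o)}, \qquad
e=\inf\{s \geq 0 \mid P^s(o)<\infty\},
$$
and {\it divergence type} means that $e<\infty$ and $P^e(o)=\infty$.

\begin{definition}
Let $C,D \geq 1$. A family $\{\mu_z\}_{z \in X}$ of mutually absolutely continuous,
non-zero, finite Borel measures on $\partial X$ is a {\it $(C,D)$-Patterson family}
if, for all $z \in X$ and $\gamma \in \Gamma$,
\begin{gather}
\frac{d\mu_z}{d\mu_o} \asymp_{C^e} k(z,\cdot)^e
\quad \text{almost everywhere}, \label{conf}\\
\gamma^*\mu_{\gamma z} \asymp_D \mu_z. \label{inv}
\end{gather}
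We omit $(C,D)$ when the constants do not matter.
\end{definition}

In \cite{MYJ}, $C$ and $D$ are called the quasiconformal constant and the
quasi-invariance constant. The measures there are also required to be supported on
the limit set, which we do not need to assume.

For $s>e$, Patterson's atomic measures on $\overline X$ are
$$
m^s_z=\frac{1}{P^s(o)}\sum_{\gamma \in \Gamma}
a^{-sd(z,\gamma o)}\,\varepsilon_{\gamma o},
$$
where $\varepsilon_x$ is the unit mass at $x$. The next lemma is the construction of
\cite{Pa} and \cite[Th\'eor\`eme 5.4]{Co}.

\begin{lemma}\label{canonical}
There is a sequence $s_n \searrow e$ such that $m_z^{s_n}$ has a weak-$\ast$ limit
$m_z$ for every $z \in X$. The limits form an $(A,1)$-Patterson family with
$\Vert m_o \Vert=1$.
\end{lemma}

\begin{proof}
We have $\Vert m^s_o \Vert=1$ and $m^s_z \asymp_{a^{sd(z,w)}} m^s_w$. A diagonal
argument gives convergence for all $z$ in a countable dense subset of $X$, and this
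comparison extends it to all $z$. The comparison also shows that the limits are
non-zero and mutually absolutely continuous. Since $P^{s_n}(o) \to \infty$ and a ball
in $X$ contains $\gamma o$ for only finitely many $\gamma$, the limits are carried by
$\partial X$. The identity $\gamma^*m^s_{\gamma z}=m^s_z$ passes to the limit.

To check \eqref{conf}, fix $z$ and cover $\partial X$ by finitely many open sets $U$
as in Lemma \ref{kernel}(1). On each of them, $b \leq k(z,\cdot) \leq Ab$ for some
$b>0$. Since $m^s_z=k(z,\cdot)^s m^s_o$, testing against non-negative continuous
functions with compact support in $U$ gives $b^e m_o \leq m_z \leq (Ab)^e m_o$ on
$U$. Hence $dm_z/dm_o \asymp_{A^e} k(z,\cdot)^e$ almost everywhere on $U$.
\end{proof}

We fix this sequence $s_n$ and this family $\{m_z\}$ from now on.

\subsection{The lower bound for shadows}
For $x \in X$ and $r \geq 0$, we define the {\it shadow} as the Borel set
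$$
S(x,r)=\{\xi \in \partial X \mid (x \mid \xi) \geq |x|-r\}.
$$
The following is one half of Sullivan's shadow lemma (\cite{S},
\cite[Proposition 6.1]{Co}).

\begin{lemma}\label{shadow}
For every Patterson family $\{\mu_z\}$, there are $r \geq 0$ and $c>0$ such that
$\mu_o(S(x,r)) \geq c\,a^{-e|x|}$ for all $x \in \Gamma o$.
\end{lemma}

\begin{proof}
The support of $\mu_o$ is $\Gamma$-invariant, so it contains two distinct points
$\xi_1,\xi_2$. Put $r=(\xi_1 \mid \xi_2)+2\kappa$. The set
$U_i=\{u \in \overline X \mid (u \mid \xi_i)>r\}$ is an open neighborhood of $\xi_i$,
so $\mu_o(U_i \cap \partial X)>0$ for $i=1,2$.

Let $x=\gamma o$ and $w=\gamma^{-1}o$. By (H1), $(w \mid \xi_i) \leq r-\kappa$ for
some $i$. By (H1) again, $(w \mid y) \leq r$ for every $y \in U_i \cap X$, and hence
$$
(x \mid \gamma y)=|x|-(w \mid y) \geq |x|-r.
$$
Since $\gamma U_i$ is open, it follows that
$\gamma(U_i \cap \partial X) \subset S(x,r)$. Now \eqref{inv}, \eqref{conf}, and
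$k(x,\cdot) \leq a^{|x|}$ give
\[
\mu_o(U_i \cap \partial X) \leq D\mu_x(S(x,r))
\leq DC^e a^{e|x|}\mu_o(S(x,r)). \qedhere
\]
\end{proof}

\section{Divergence type and ergodicity}\label{3}

In this section, we compare $m_o$ with an arbitrary Patterson family. This is the
central step of the paper.

\begin{theorem}\label{domination}
For every Patterson family $\{\mu_z\}$, there is a constant $L$ such that
$m_o \leq L\mu_o$.
\end{theorem}

\begin{proof}
Take $r$ and $c$ from Lemma \ref{shadow}, and write $S(x)=S(x,r)$ and
$R=2(r+\kappa)$. Let $V$ be an open subset of $\partial X$, and set
$$
Y=\{y \in \Gamma o \mid S(y) \subset V\}.
$$
Go through the points of $Y$ in order of non-decreasing distance from $o$, and select
a point whenever its shadow is disjoint from the shadows of those already selected.
Let $Y_0$ be the set of selected points. Their shadows are disjoint subsets of $V$, so
\begin{equation}\label{packing}
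\sum_{x \in Y_0}a^{-e|x|} \leq c^{-1}\mu_o(V).
\end{equation}

For each $y \in Y$, there is $x \in Y_0$, possibly $y$ itself, with $|x| \leq |y|$
and $S(x) \cap S(y) \neq \emptyset$. Applying (H1) with a point of this intersection
in the middle, we get $(x \mid y) \geq |x|-r-\kappa$, that is,
$$
|y| \geq |x|+d(x,y)-R.
$$
Therefore, for $s>e$,
$$
\sum_{\gamma \in \Gamma,\ \gamma o \in Y}a^{-s|\gamma o|}
\leq a^{sR}\sum_{x \in Y_0}a^{-s|x|}\sum_{\gamma \in \Gamma}a^{-sd(x,\gamma o)}.
$$
The last sum equals $P^s(o)$ because $x \in \Gamma o$. Dividing by $P^s(o)$ and using
\eqref{packing}, we obtain
\begin{equation}\label{key}
m^s_o(Y) \leq c^{-1}a^{sR}\mu_o(V).
\end{equation}

It remains to pass to the limit. Let $W$ be the complement in $\overline X$ of the
closure of $\Gamma o \setminus Y$. We claim that $V \subset W$. Suppose that
$x_j \in \Gamma o \setminus Y$ converge to $\xi \in \partial X$, and choose
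$\eta_j \in S(x_j) \setminus V$. Then
$$
(\eta_j \mid \xi) \geq \min\{|x_j|-r,\,(x_j \mid \xi)\}-\kappa \to \infty,
$$
so $\eta_j \to \xi$ and $\xi \notin V$. This proves the claim. Since $W$ is open and
$W \cap \Gamma o \subset Y$, weak-$\ast$ convergence and \eqref{key} give
$$
m_o(V) \leq m_o(W) \leq \liminf_{n \to \infty}m_o^{s_n}(W) \leq L\mu_o(V),
\qquad L=c^{-1}a^{eR}.
$$
By the outer regularity of $\mu_o$, the inequality extends to all Borel sets.
\end{proof}

The constant $L$ depends on the family, but we only use absolute continuity. It gives
ergodicity in the following form.

\begin{corollary}\label{ergodic}
Let $\{\mu_z\}$ and $\{\nu_z\}$ be Patterson families, and let
$E \subset \partial X$ be a $\Gamma$-invariant Borel set. If $\nu_o(E)>0$, then
$\mu_o(\partial X \setminus E)=0$.
\end{corollary}

\begin{proof}
The restrictions $\nu_z|_E$ form a Patterson family, so
$m_o(\partial X \setminus E)=0$ by Theorem \ref{domination}. If
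$\mu_o(\partial X \setminus E)>0$, then $m_o(E)=0$ for the same reason. This
contradicts $m_o(\partial X)=1$.
\end{proof}

\section{Quasi-uniqueness}\label{4}

Ergodicity spreads an inequality between two Patterson families from a set of
positive measure to the whole boundary. This yields the following form of
\cite[Theorem 5.2]{MYJ}, in which $L$ no longer appears.

\begin{theorem}\label{uniqueness}
Let $\{\mu_z\}$ be a $(C,D)$-Patterson family and $\{\nu_z\}$ a $(C',D')$-Patterson
family. Then, for every $z \in X$,
$$
\frac{\mu_z}{\Vert \mu_o \Vert} \asymp_K \frac{\nu_z}{\Vert \nu_o \Vert},
\qquad K=(CC')^{2e}DD'.
$$
\end{theorem}

\begin{proof}
We may assume that $\Vert \mu_o \Vert=\Vert \nu_o \Vert=1$. Put $M=(CC')^e$. By
\eqref{conf}, for any Borel set $B$, any $t>0$, and any $z \in X$,
\begin{equation}\label{move}
\mu_o \leq t\nu_o \ \text{ on } B \quad \Longrightarrow \quad
\mu_z \leq Mt\nu_z \ \text{ on } B.
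\end{equation}
Since the total masses agree, there is a Borel set $B$ with $\nu_o(B)>0$ on which
$\mu_o \leq \nu_o$. Indeed, we take $B=\partial X$ if $\mu_o=\nu_o$, and otherwise
the positive set of a Hahn decomposition for $\nu_o-\mu_o$. For $\gamma \in \Gamma$
and a Borel set $F \subset B$, \eqref{inv} and \eqref{move} give
$$
\mu_o(\gamma F) \leq D\mu_{\gamma^{-1}o}(F) \leq MD\nu_{\gamma^{-1}o}(F)
\leq MDD'\nu_o(\gamma F).
$$
Thus $\mu_o \leq MDD'\nu_o$ on the countable union
$\bigcup_{\gamma \in \Gamma}\gamma B$. The complement of this union is $\mu_o$-null
by Corollary \ref{ergodic}, so the inequality holds on $\partial X$. By \eqref{move}
again, $\mu_z \leq K\nu_z$. Exchanging the two families gives the other bound.
\end{proof}

\section{Quasi-invariance under the normalizer}\label{5}

Let $N(\Gamma)=\{g \in \Isom(X,d) \mid g\Gamma g^{-1}=\Gamma\}$. We now prove the
precise form of Theorem \ref{i-main}. Recall that $A=a^{2\kappa}$ depends only on $a$
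and $\delta$.

\begin{theorem}\label{normalizer}
Let $\Gamma \subset \Isom(X,d)$ be a non-elementary discrete group of divergence type
with critical exponent $e$, and let $\{\mu_z\}$ be a $(C,D)$-Patterson family for
$\Gamma$. Then, for all $g \in N(\Gamma)$ and $z \in X$,
$$
g^*\mu_{gz} \asymp_{K} \mu_z, \qquad K=A^{16e}C^{4e}D^2.
$$
\end{theorem}

\begin{proof}
Put $\nu_z=g^*m_{gz}$. For $\gamma \in \Gamma$ and
$\gamma'=g\gamma g^{-1} \in \Gamma$, we have
$\gamma^*\nu_{\gamma z}=g^*(\gamma')^*m_{\gamma'gz}=\nu_z$. Moreover, by Lemmas
\ref{canonical} and \ref{kernel}(2),
$$
\frac{d\nu_z}{d\nu_o}(\xi)=\frac{dm_{gz}}{dm_{go}}(g\xi)
\asymp_{A^{2e}} \frac{k(gz,g\xi)^e}{k(go,g\xi)^e} \asymp_{A^e} k(z,\xi)^e
$$
almost everywhere. Hence $\{\nu_z\}$ is an $(A^3,1)$-Patterson family, and Theorem
\ref{uniqueness} gives
\begin{equation}\label{scalar}
g^*m_{gz} \asymp_{A^{8e}} \Vert m_{go} \Vert\, m_z \qquad (z \in X).
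\end{equation}

To bound the scalar $\Vert m_{go} \Vert$, note that
$d(go,\gamma o)=d(g^{-1}o,\,g^{-1}\gamma^{-1}go)$ and that
$\gamma \mapsto g^{-1}\gamma^{-1}g$ permutes $\Gamma$. Thus $P^s(go)=P^s(g^{-1}o)$.
Since $\Vert m_z \Vert=\lim_n P^{s_n}(z)/P^{s_n}(o)$, we get
$\Vert m_{go} \Vert=\Vert m_{g^{-1}o} \Vert$. Taking total masses in \eqref{scalar}
at $z=g^{-1}o$ now shows that $1 \asymp_{A^{8e}} \Vert m_{go} \Vert^2$. Therefore
$$
g^*m_{gz} \asymp_{A^{12e}} m_z \qquad (z \in X).
$$

Finally, normalize $\Vert \mu_o \Vert=1$ and put $K_0=(AC)^{2e}D$. Theorem
\ref{uniqueness}, applied at the points $gz$ and $z$, gives
\[
g^*\mu_{gz} \asymp_{K_0} g^*m_{gz} \asymp_{A^{12e}} m_z \asymp_{K_0} \mu_z. \qedhere
\]
\end{proof}

In \cite{Co, MYJ}, a Patterson measure may also be given as a single measure. Theorem
\ref{i-main} then reads as follows, where $j_g(\xi)=k(g^{-1}o,\xi)$.

\begin{corollary}\label{single}
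Let $\mu$ be a non-zero finite Borel measure on $\partial X$ such that, for every
$\gamma \in \Gamma$, $\gamma^*\mu$ is equivalent to $\mu$ and
$d(\gamma^*\mu)/d\mu \asymp_D j_\gamma^{\,e}$ almost everywhere. Then the same holds
for every $g \in N(\Gamma)$, with $A^{27e}D^2$ in place of $D$.
\end{corollary}

\begin{proof}
Define $d\mu_z(\xi)=a^{e(2(z \mid \xi)-|z|)}d\mu(\xi)$. Then $\mu_o=\mu$, and
\eqref{conf} holds with $C=A$ by Lemma \ref{kernel}(1). Lemma \ref{kernel}(2),
applied to $\gamma^{-1}$ at $(\gamma z,\gamma\xi)$, gives
$k(\gamma z,\gamma\xi)j_\gamma(\xi) \asymp_A k(z,\xi)$. Hence $\{\mu_z\}$ is an
$(A,A^{3e}D)$-Patterson family. Theorem \ref{normalizer} at $z=g^{-1}o$ gives
$g^*\mu \asymp_{A^{26e}D^2} \mu_{g^{-1}o}$, and
$d\mu_{g^{-1}o}/d\mu \asymp_{A^e} j_g^{\,e}$.
\end{proof}

\begin{remark}
If $X$ is a real hyperbolic space or a proper ${\rm CAT}(-1)$ space, then
$k(z,\cdot)$ is continuous on $\overline X$, so Lemma \ref{kernel} holds for every
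$A>1$. The constant $A$ enters our arguments only through that lemma. Letting
$A \to 1$ in Theorem \ref{normalizer} with $C=D=1$, we obtain $g^*\mu_{gz}=\mu_z$.
This recovers Theorem \ref{kleinian}.
\end{remark}

\end{document}
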